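# Asymptotically exact bounds for the $L_2$ Markov constant with the Gegenbauer weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n(\lambda)$ be the best constant in the $L_2$ Markov inequality with weight $(1-x^2)^{\lambda-1/2}$, and let $j$ be the first positive zero of the Bessel function $J_{(2\lambda-3)/4}$. We prove that, for all $n\ge2$ and $\lambda>-1/2$,
$$0\le \frac{c_n(\lambda)^2}{n(n+2\lambda)}-\frac{(n+2)(n+2\lambda+2)}{4j^2}\le\frac{2\lambda+6}{2\lambda+9}.$$
The resulting upper bound for $c_n(\lambda)^2$ has relative error $O((n+\lambda)^{-1/2})$, uniformly in both parameters, and this rate is attained. We also extend the two-term asymptotic formula of E. Schmidt from $\lambda=1/2$ to every $\lambda$.

## 1. Introduction

For $\lambda>-1/2$ let $\|f\|^2=\int_{-1}^1|f(x)|^2(1-x^2)^{\lambda-1/2}dx$, and let
$$c_n=c_n(\lambda)=\sup\{\|f'\|/\|f\|:\ f\ne0\text{ a polynomial of degree}\le n\}.$$
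Throughout,
$$\rho=2\lambda+1,\qquad p=\rho/4,\qquad \nu=p-1=\frac{2\lambda-3}{4},\qquad e_k=k(k+2\lambda),$$
and $j$ is the first positive zero of $J_\nu$.

### Known results

Schmidt [9] proved that
$$c_n(\tfrac12)=\frac1\pi\Big[(n+\tfrac32)^2+\frac{\pi^2-3}{12}\Big]+O(n^{-2}).\tag{1}$$
Nikolov [7] obtained close bounds for $\lambda=0,1$. For every fixed $\lambda$ one has $c_n\sim n^2/(2j)$. This was stated by Aptekarev, Draux and Kalyagin [3]; for proofs and generalisations see [4, 5, 10].

For $n\ge3$, Nikolov and Shadrin [8, Theorem 1.1], improving on [2], proved
$$\frac{n^2(n+\lambda)^2}{4(\lambda+1)(\lambda+2)}<c_n^2<\frac{n(n+2\lambda+2)^3}{(\lambda+2)(\lambda+3)}\qquad(\lambda\ge2),\tag{2}$$
$$\frac{(n+\lambda)^2(n+2\min\{0,\lambda\})^2}{(2\lambda+1)(2\lambda+5)}<c_n^2<\frac{(n+\lambda+\max\{0,\lambda\}+2)^4}{2(2\lambda+1)\sqrt{2\lambda+5}}.\tag{3}$$
They also determined $c_n^2$ within a factor $8$ for $\lambda>2$. Aleksov and Nikolov [1, Theorem 1.1] then sharpened (3) to
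$$\frac{(n+1)(n+\lambda+\frac12)^2(n+2\lambda)}{(2\lambda+1)(2\lambda+5)}\le c_n^2\le\frac{(n+\frac54\lambda+\frac98)^4}{2(2\lambda+1)\sqrt{2\lambda+5}},\tag{4}$$
with slight refinements depending on the parity of $n$.

To my knowledge these are the best explicit bounds for general $n$ and $\lambda$. None of them has the correct coefficient $1/(4j^2)$ of $n^4$.

### New results

Put
$$\gamma=\frac{2\lambda+6}{2\lambda+9}=\frac{\rho+5}{\rho+8},\qquad U_n=\frac{e_ne_{n+2}}{4j^2}+\gamma e_n .$$

**Theorem 1.** For all $n\ge2$ and $\lambda>-1/2$,
$$\max\Big\{\frac{e_ne_{n+2}}{4j^2},\ e_n\Big\}\le c_n^2\le U_n.\tag{5}$$

The bound $c_n^2\ge e_n$ is elementary; the other two are new. The ratio of the two sides of (5) is always less than $2$. It is $1+O(n^{-2})$ for fixed $\lambda$. For fixed $n$ it tends to $1$ both as $\lambda\to-1/2$ and as $\lambda\to\infty$.

Section 6 shows that (5) strictly improves both sides of (2), (3) and (4) throughout their ranges. The parity-dependent upper bounds in [1, §4] have the same leading coefficient as (4). They can be smaller than $U_n$ for some degrees, but for each $\lambda$ only for finitely many.

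The next theorem determines $c_n$ asymptotically however $n$ and $\lambda$ grow.

**Theorem 2.** For all $n\ge2$ and $\lambda>-1/2$,
$$\Big(1-\frac{12}{\sqrt{n+\lambda+1/2}}\Big)U_n\le c_n^2\le U_n .$$
The constant $12$ cannot be replaced by a number less than $27/56$. In particular, the exponent $1/2$ is optimal.

**Theorem 3.** Fix $\lambda>-1/2$ and put
$$\vartheta=\frac16+\frac{(\lambda+1)(2\lambda+1)}{6j^2}-\frac{2\lambda-1}{4j^3J_{\nu+1}(j)^2}\int_0^jxJ_\nu(x)J_{\nu+1}(x)\,dx .$$
Then $c_n^2=e_ne_{n+2}/(4j^2)+\vartheta e_n+O(n)$. Equivalently,
$$c_n=\frac{(n+\lambda+1)^2-\lambda^2-1+2j^2\vartheta}{2j}+O(1/n).$$

For $\lambda=1/2$ we have $j=\pi/2$ and $\vartheta=1/6+2/\pi^2$, which gives the constant in (1).

To prove Theorem 1, we turn the logarithmic derivative of a Bessel function into exact supersolutions and subsolutions of a discrete Riccati equation.

## 2. Preliminaries

### The matrix

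For $k\ge1$ put
$$d_k=\frac{2(k+\lambda)e_k}{\rho},\qquad S_k=\frac{\Gamma(k+\rho)}{\Gamma(k)},\qquad \theta_k=\frac{S_{k-2}}{S_k},$$
where $S_{-1}=S_0=0$. Thus $\theta_1=\theta_2=0$, and
$$\theta_k=\frac{(k-1)(k-2)}{(k+\rho-1)(k+\rho-2)}<1\qquad(k\ge3).$$
The sequences $e_k$, $d_k$, $\theta_k$ are nondecreasing for $k\ge1$. Let $I_n=\{1\le k\le n:\ k\equiv n \pmod 2\}$.

We use the following result of Aleksov, Nikolov and Shadrin [2, Theorem 3.2], as presented in [8, §2 and Proposition 3.1]:
$$c_n^2=\|B_n\|,\qquad B_n=\Big(\sqrt{d_id_k\,S_{\min(i,k)}/S_{\max(i,k)}}\Big)_{i,k\in I_n},\tag{6}$$
where the norm is the spectral norm. Indeed, with rows indexed by degree, the symmetric matrix in [8] has entries $d_ih_i/h_k$ for $i\le k$, where
$$h_k^{-2}=\frac{(k+\lambda)\,k!}{\Gamma(k+2\lambda)}=\frac{\rho\, d_k}{2S_k}.$$
The last diagonal entry gives $c_n^2\ge d_n\ge e_n$, as in [8].

The next lemma is a form of the standard Riccati criterion for positivity of a Jacobi matrix.

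**Lemma 4.** Let $I=\{k_0,k_0+2,\dots,n\}\subset I_n$, and let $B_I$ be the corresponding principal submatrix of $B_n$. Given $X_k>0$ for $k\in I$, put $Y_{k_0}=0$, $Y_k=\theta_kX_{k-2}$ for $k>k_0$, and
$$g_k=\frac1{1+Y_k}-\frac1{1+X_k}.$$

(a) If $g_k\ge zd_k$ for all $k\in I$, then $\|B_I\|^{-1}\ge z$.

(b) If $g_k\le zd_k$ for all $k\in I$, then $\|B_I\|^{-1}\le z+\dfrac1{d_n(1+X_n)}$.

*Proof.* We have $B_I=M^{1/2}(S_{\min(i,k)})M^{1/2}$ with $M=\operatorname{diag}(d_k/S_k)$. The inverse of the middle factor has the quadratic form
$$\mathcal Q(x)=\frac{x_{k_0}^2}{S_{k_0}}+\sum_{k>k_0}\frac{(x_k-x_{k-2})^2}{S_k-S_{k-2}}.$$
Hence $\|B_I\|^{-1}=\min_{x\ne0}\mathcal Q(x)\big/\sum_k(d_kx_k^2/S_k)$. By Cauchy–Schwarz,
$$\frac{(x_k-x_{k-2})^2}{S_k-S_{k-2}}+\frac{x_{k-2}^2}{S_{k-2}(1+X_{k-2})}\ge\frac{x_k^2}{S_k(1+Y_k)},$$
and for each $x_{k-2}$ there is an $x_k$ giving equality. Summing, we get
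$$\mathcal Q(x)\ge\sum_{k\in I}\frac{g_kx_k^2}{S_k}+\frac{x_n^2}{S_n(1+X_n)},$$
with equality for some $x\ne0$. Both assertions follow. ∎

### The Bessel function

Let $j=j_1<j_2<\cdots$ be the positive zeros of $J_\nu$. Put $\zeta_l=j_l^2/\rho$ and $\zeta=\zeta_1$. By the classical product formula [11, Ch. XV],
$$Q(t):=\sum_{i\ge0}\frac{(-pt)^i}{i!\,(p)_i}=\Gamma(p)(pt)^{-\nu/2}J_\nu(2\sqrt{pt})=\prod_l\Big(1-\frac t{\zeta_l}\Big).$$
This entire function satisfies
$$tQ''+pQ'+pQ=0.\tag{7}$$
On $[0,\zeta)$ define
$$w(t)=-\frac{Q'(t)}{Q(t)}=\sum_l\frac1{\zeta_l-t},\qquad W(t)=w(t)-1,\qquad V(t)=\frac{W(t)}t.$$
Then $w(0)=1$, the function $W$ increases from $0$ to $\infty$, and (7) becomes
$$w^2=w'+pV.\tag{8}$$

We need a two-point version of (8). As in Kahan's discretisation of quadratic differential equations, $w^2$ is replaced by $w(s)w(t)$.

**Lemma 5.** We have $V(0)=4/(\rho+4)$ and
$$1+\rho/16<\zeta\le1+\rho/8,\qquad \zeta>\sqrt{1+p}.\tag{9}$$
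Put $\xi=(1+\rho/16)/\zeta\in(0,1)$. For $0\le s<t<\zeta$ write $H=t-s$, $\Delta W=W(t)-W(s)$ and $\Delta V=V(t)-V(s)$. Then
$$\frac8{\rho+8}\Delta W\le\Delta V\le\frac{\Delta W}\zeta,\tag{10}$$
and
$$w(s)w(t)=\frac{\Delta W}H+\frac\rho8\big(V(s)+V(t)\big)-D,\qquad\text{where}\quad 0\le D\le\frac{\rho(1-\xi)}{12}\,\frac Ht\,\Delta W.\tag{11}$$

The bounds (9) on $j$ are known; they also come out of the proof.

*Proof.* Write $w=\sum_{i\ge0}w_it^i$, where $w_i=\sum_l\zeta_l^{-i-1}$ are Rayleigh sums. From (8),
$$w_1=\frac1{1+p},\qquad \frac{w_2}{w_1}=\frac8{\rho+8}.$$
The first equality gives $V(0)$ and $\zeta>\sqrt{1+p}$. By Cauchy–Schwarz the ratios $w_{i+1}/w_i$ are nondecreasing, and they are at most $1/\zeta$. This gives $\zeta\le1+\rho/8$. It also gives (10), because
$$\Delta W=\sum_{i\ge1}w_i(t^i-s^i),\qquad \Delta V=\sum_{i\ge1}w_{i+1}(t^i-s^i).$$

Next we evaluate $\kappa=\sum_{l\ge2}(\zeta_l-\zeta)^{-2}$, a sum of the type studied by Calogero [6]. With $\eta=\zeta-t$ we have $w=\eta^{-1}+b-\kappa\eta+O(\eta^2)$ for some $b$. Comparing coefficients in $t(w^2-w')=p(w-1)$ gives
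$$2b\zeta=p,\qquad \zeta(b^2-3\kappa)-2b=p(b-1).$$
Hence $\kappa=\rho(1-\xi)/(12\zeta)$. Since $\kappa>0$, we get $\xi<1$.

Finally put $a_l=(\zeta_l-s)^{-1}$, $b_l=(\zeta_l-t)^{-1}$ and $\delta_l=b_l-a_l=Ha_lb_l$. By (8),
$$pV(s)=2\sum_{l<m}a_la_m,\qquad pV(t)=2\sum_{l<m}b_lb_m.$$
Also $w(s)w(t)=\Delta W/H+\sum_{l<m}(a_lb_m+a_mb_l)$. So the identity in (11) holds with $D=\sum_{l<m}\delta_l\delta_m$, and
$$0\le D\le\Big(\sum_{l\ge1}\delta_l\Big)\Big(\sum_{m\ge2}\delta_m\Big)\le\Delta W\cdot H\kappa.$$
Since $t<\zeta$, this proves (11). ∎

## 3. Proof of Theorem 1

### The one-step identity

Put $L_k=e_ke_{k+2}/(4\rho)$. Since $e_{k+2}-e_{k-2}=8(k+\lambda)$, we have $L_k-L_{k-2}=d_k$. Fix
$$\Lambda>\frac{L_n}\zeta=\frac{e_ne_{n+2}}{4j^2},$$
and set $t_k=L_k/\Lambda\in(0,\zeta)$ for $k\in I_n$. We apply Lemma 4 to
$$X_k=\frac{W(t_k)}{1-\beta_k}$$
for two choices of $\beta_k<1$. At the first index,
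$$g_{k_0}=\frac{W(t_{k_0})}{W(t_{k_0})+1-\beta_{k_0}}.\tag{12}$$

For $k>k_0$ we abbreviate
$$s=t_{k-2},\quad t=t_k,\quad H=t-s=\frac{d_k}\Lambda,\quad u=k-2,\quad v=k+\rho+1,$$
$$\beta=\beta_k,\qquad 1+\alpha=\frac{1-\beta_{k-2}}{\theta_k}.$$
Then
$$v-u=\rho+3,\qquad \frac tH=\frac{(u+4)v}{4(u+v)},\qquad \frac sH=\frac{u(v-4)}{4(u+v)},\qquad \frac{e_k}{d_k}=\frac\rho{u+v}.\tag{13}$$
Since $Y_k=W(s)/(1+\alpha)$, we have $g_k=R/P$, where
$$R=(1+\alpha)\Delta W+(\alpha+\beta)W(s),\qquad P=(w(t)-\beta)(w(s)+\alpha)>0.$$
Write $R=\Delta W+\alpha tV(t)+\beta sV(s)$ and apply (11). This gives
$$\frac RH-P=\big[D+A\,\Delta V-\alpha\,\Delta W\big]+\big[C\,V(s)-(\alpha-\beta)W(s)-(\alpha-\beta-\alpha\beta)\big],\tag{14}$$
where
$$A=\frac{\alpha t}H-\frac\rho8,\qquad C=\frac{\alpha t+\beta s}H-\frac\rho4.$$
We also use the case $s=0$ of (10):
$$\frac4{\rho+4}+\frac{8W}{\rho+8}\le V\le\frac4{\rho+4}+\frac W\zeta.\tag{15}$$

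### The upper bound

Take $I=I_n$ and $\beta_k=\rho/(k+\rho+1)$. We claim that
$$g_k\ge\frac{d_k}{\Lambda+\gamma e_k}\qquad(k\in I_n).\tag{16}$$
First note that, by (15),
$$F:=(\rho+3)(V-W)+\gamma\rho W-3\ \ge\ \frac\rho{\rho+4}+\frac{2\rho}{\rho+8}W>0\quad\text{on }[0,\zeta).\tag{17}$$

*The case $k\ge3$.* Here $\alpha=\rho/u$ and $\beta=\rho/v$. By (13),
$$A=\frac{\rho\,((\rho+3)u+8v)}{8u(u+v)}>0,\qquad C=\alpha-\beta=\frac{\rho(\rho+3)}{uv},\qquad \alpha-\beta-\alpha\beta=\frac{3\rho}{uv}.$$
Using (14), $D\ge0$ and the left inequality of (10), we find
$$\begin{aligned}\frac RH-P+\frac{\gamma\rho R}{u+v}&\ge\frac{\rho\,\Delta W}{u(u+v)}\Big[\frac{(\rho+3)u+8v}{\rho+8}-(u+v)+\gamma(u+\rho)\Big]+\frac{\rho F(s)}{uv}\\&=\frac{2\rho^2\,\Delta W}{u(u+v)(\rho+8)}+\frac{\rho F(s)}{uv}>0.\end{aligned}$$
Since $1/H+\gamma\rho/(u+v)=(\Lambda+\gamma e_k)/d_k$, this proves (16).

*The cases $k=1,2$.* By (12), the claim is
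$$L_kV(t_k)+(\gamma e_k-d_k)W(t_k)\ge d_k(1-\beta_k).$$
For $k=2$ we have $L_2=d_2=(\rho+3)e_2/\rho$, so this is the inequality $F(t_2)\ge0$. For $k=1$ we have $e_1=\rho$, $d_1=\rho+1$ and $L_1=3(\rho+2)/4$. By (15), the left side is at least
$$\frac{3(\rho+2)}{\rho+4}+\frac{2\rho+4}{\rho+8}W(t_1)>\frac{2(\rho+1)}{\rho+2}=d_1(1-\beta_1).$$

Thus (16) holds. Since $e_k\le e_n$, Lemma 4(a) gives $c_n^2\le\Lambda+\gamma e_n$. Letting $\Lambda\downarrow L_n/\zeta$ gives $c_n^2\le U_n$.

### The lower bound

Take $I=I_n\setminus\{1\}$, so that $k_0\in\{2,3\}$, and define $\beta_k$ by
$$1-\beta_k=\frac{2(k+1)}{k+\rho+1}-\frac k{k+\rho}\ \ge\ \frac{k+2}{k+\rho+2}.\tag{18}$$
The inequality holds because $x/(x+\rho)$ is concave. We claim that
$$g_k\le d_k/\Lambda\qquad(k\in I).\tag{19}$$

*The cases $k=2,3$.* Put $r=L_k/d_k$. By (12), the claim is $rV(t_k)-W(t_k)\le1-\beta_k$. We have $r=1$ for $k=2$ and $r=\frac{5(\rho+4)}{4(\rho+5)}$ for $k=3$. In both cases $r\le1+\rho/16<\zeta$. So (15) and (18) give
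$$rV(t_k)-W(t_k)\le\frac{4r}{\rho+4}=\frac{k+2}{k+\rho+2}\le1-\beta_k.$$

*The case $k\ge4$.* It suffices to show that both brackets in (14) are nonpositive. Now
$$\alpha=\frac{\rho(u+2)}{u(u+1)},\qquad\beta=\frac{\rho(v-2)}{v(v-1)}.$$

Consider the first bracket. Since $u+v>7$ and $\rho/\alpha\ge u-1$,
$$\frac sH\le\frac{(u+v-4)^2}{16(u+v)}\le\frac{u+v-5}{16}=\frac\rho{16}+\frac{u-1}8\le\frac\rho{16}+\frac\rho{8\alpha}.$$
Therefore $A=\alpha(1+s/H)-\rho/8\le(1+\rho/16)\alpha$, and (10) gives $A\,\Delta V\le\xi\alpha\,\Delta W$. Also $H/t\le8/(u+4)$ and $\alpha\ge\rho/u$, so (11) gives $D\le(1-\xi)\alpha\,\Delta W$. Adding these two estimates shows that the first bracket is nonpositive.

For the second bracket put $\Pi=u(u+1)v(v-1)$ and $q=(\rho+2)(\rho+3)$. By (13),
$$C=\frac\rho{4(u+v)}\Big[\frac{(5u+8)v}{u(u+1)}-\frac{(5v-8)u}{v(v-1)}\Big]=\frac\rho{4\Pi}\big[(5\rho+18)uv+8q\big],$$
$$\alpha-\beta=\frac\rho\Pi\big[(\rho+5)uv+2q\big],\qquad \alpha-\beta-\alpha\beta=\frac\rho\Pi\big[5uv+8\rho+12\big].$$
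It follows that $0<C\le(1+\rho/16)(\alpha-\beta)<\zeta(\alpha-\beta)$, and that
$$\alpha-\beta-\alpha\beta-\frac{4C}{\rho+4}=\frac{\rho(2uv+4\rho)}{(\rho+4)\Pi}>0.$$
By the right inequality of (15), the second bracket is negative.

Thus (19) holds, and Lemma 4(b) gives
$$c_n^{-2}\le\|B_I\|^{-1}\le\frac1\Lambda+\frac1{d_n(1+X_n)}.$$
As $\Lambda\downarrow L_n/\zeta$, we have $t_n\uparrow\zeta$ and $X_n\to\infty$. Hence $c_n^2\ge e_ne_{n+2}/(4j^2)$. Together with $c_n^2\ge e_n$, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

Put $m=\lambda+1/2=\rho/2$, $N=n+m$ and $\tau=N^{-1/2}$. By (9),
$$m(m+8)\le4j^2\le2m(m+4).\tag{20}$$

### A lower bound for large $\lambda$

Let $k\in I_n$ and $\ell=n-k$. We show that
$$c_n^2\ge\frac{e_k\,(k+m-\frac12)(k+m)}{m^2+\pi^2k(k+2m)/(\ell+4)^2}.\tag{21}$$
Put $r=\ell/2+1$ and $q=k/(k+\rho)$. For $i\ge k+2$ we have $\theta_i\ge\theta_{k+2}\ge q^2$. So the last $r\times r$ principal block of $B_n$ dominates $d_kT$ entrywise, where $T=(q^{|a-b|})_{a,b=1}^r$.

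The matrix $(1-q^2)T^{-1}$ is tridiagonal, with off-diagonal entries $-q$ and diagonal entries at most $1+q^2$. Its least eigenvalue is therefore at most
$$1+q^2-2q\cos\frac\pi{r+1}\le(1-q)^2+\frac{q\pi^2}{(r+1)^2}.$$
Now (21) follows from $c_n^2\ge d_k\|T\|$.

### The uniform estimate

We must show that $1-c_n^2/U_n\le12\tau$, and may assume $N>144$.

*Case 1: $m\le2N^{3/4}$.* By (20), $4j^2+e_{n+2}\ge N^2$. So Theorem 1 gives
$$1-\frac{c_n^2}{U_n}\le\frac{4j^2}{4j^2+e_{n+2}}\le\frac{2m(m+4)}{N^2}\le8\tau+16N^{-5/4}\le12\tau.$$

*Case 2: $m>2N^{3/4}$.* Then $\lambda>0$. Let $\ell$ be the largest even integer not exceeding $\tau n$. Then $0\le\ell<n$ and $\ell+4>\tau n+2$. By (20),
$$U_n\le e_n\Big(1+\frac{e_{n+2}}{m^2}\Big)\le\frac{e_n(N+2)^2}{m^2}.$$
Put $Z=\dfrac{\pi^2n(n+2m)}{m^2(\tau n+2)^2}$. Then (21) gives
$$\frac{c_n^2}{U_n}\ge\Big(1-\frac\ell n\Big)\Big(1-\frac\ell{n+2\lambda}\Big)\Big(1-\frac{\ell+5/2}{N+2}\Big)\Big(1-\frac{\ell+2}{N+2}\Big)\frac1{1+Z}\ge1-4\tau-\frac9{2N}-Z.$$
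If $n\ge m$, then $Z\le3\pi^2/(m\tau)^2\le\frac34\pi^2\tau$. If $n<m$, then $m>N/2$ and $(\tau n+2)^2\ge8\tau n$, so $Z\le3\pi^2/(8m\tau)\le\frac34\pi^2\tau$. Finally $9/(2N)<\frac38\tau$, and $4+\frac38+\frac34\pi^2<12$.

### Optimality of the rate

Let $\lambda\to\infty$ and $n=\lfloor\sqrt\lambda/2\rfloor$. The classical relation $j\sim\nu$ [11, Ch. XV] gives $4j^2\sim\lambda^2$. Hence $e_n\sim\lambda^{3/2}$, and
$$U_n=e_n+\lambda+o(\lambda),\qquad U_{n-2}=e_n-3\lambda+o(\lambda),\qquad d_n=e_n+\tfrac12\lambda+o(\lambda).$$
Write $B_n=\begin{pmatrix}B_{n-2}&b\\b^T&d_n\end{pmatrix}$. By (6) and the monotonicity of $d_k$ and $\theta_k$,
$$|b|^2\le \frac{d_n^2\theta_n}{1-\theta_n}\sim\frac{\lambda^2}{16}.$$
For large $\lambda$ we have $\|B_{n-2}\|\le U_{n-2}<d_n$, and therefore
$$c_n^2\le d_n+\frac{|b|^2}{d_n-U_{n-2}}\le e_n+\Big(\frac12+\frac1{56}+o(1)\Big)\lambda.$$
Thus $\liminf\sqrt N\,(1-c_n^2/U_n)\ge27/56$. ∎

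## 5. Proof of Theorem 3

In this section $\lambda$ is fixed. Implied constants may depend on $\lambda$, but not on $k$ or $n$. In [4] the leading term is found by comparing a difference equation with Bessel's equation. We carry out such a comparison to second order on the grid $t_k$.

Now take $\Lambda=L_n/\zeta$, and put $t_k=L_k/\Lambda$ for $k\ge-1$. Then $t_n=\zeta$. By Theorem 1, $\Lambda/c_n^2=1+O(n^{-2})$.

**Step 1: the difference equation.** Let $I'=\{k-2:k\in I_n\}$; its least element is $-1$ or $0$. For sequences on $I'\cup\{n\}$ vanishing at $n$, define
$$(\mathcal Lf)_k=\frac1{1-\theta_{k+2}}\Big[\frac{f_k-f_{k+2}}{d_{k+2}}-\theta_{k+2}\frac{f_{k-2}-f_k}{d_k}\Big]\qquad(k\in I'),$$
where the second term is omitted for $k\le0$. This operator is symmetric for the inner product
$$\langle f,h\rangle=\sum_{k\in I'}\frac{S_{k+2}-S_k}{S_n}f_kh_k,$$
whose weights sum to $1$.

By (6) and Perron's theorem, there are $y_k>0$, $k\in I_n$, with sum $1$ such that
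$$\sum_iS_{\min(i,k)}y_i=c_n^2S_ky_k/d_k.$$
Put $f_k=\sum_{i>k}y_i$. The first of these equations, together with the differences of consecutive ones, gives $\mathcal Lf=c_n^{-2}f$. Moreover $0\le f_k\le1$, and $f_k=1$ at the least index.

**Step 2: an approximate solution.** Let $\hat Q_k=Q(t_k)$, so that $\hat Q_n=0$. For $k\in I'$ write
$$x=k+\lambda+1,\qquad t=t_k,\qquad \Omega=4\rho\Lambda\asymp n^4,\qquad \varepsilon_k=\frac{x^2}{\rho^2\Lambda}=O(n^{-2}).$$
The grid steps are $O(1/n)$, and $(1-\theta_{k+2})^{-1}=O(n)$. So Taylor's formula gives
$$\Lambda(\mathcal L\hat Q)_k=-Q'(t)-\sum_{i=1}^3\frac{\mu_i\,Q^{(i+1)}(t)}{(i+1)!}+O(n^{-3}),\qquad \mu_i=\frac{d_{k+2}^i-\theta_{k+2}(-d_k)^i}{\Lambda^i(1-\theta_{k+2})}.$$
For $k\ge1$,
$$\mu_i=\Big(\frac8\Omega\Big)^i\frac{F_i(x)-F_i(-x)}{2\rho x},\qquad F_i(x)=(x+\lambda)(x+\lambda+1)(x+1)^i\big((x+1)^2-\lambda^2\big)^i.$$
For $i=1,2,3$, the even polynomials $(F_i(x)-F_i(-x))/(2x)$ equal, respectively,
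$$x^4+(7\lambda+6)x^2+O(1),\qquad(\rho+6)x^6+O(x^4),\qquad x^{10}+O(x^8).$$
Also
$$\Omega t=e_ke_{k+2}=x^4-2(1+\lambda^2)x^2+O(1).\tag{22}$$
Hence, with errors $O(n^{-4})$,
$$\frac{\mu_1}2=\frac tp+(8p^2+10p+5)\varepsilon_k,\qquad\frac{\mu_2}6=\frac{16}3(2p+3)\,t\,\varepsilon_k,\qquad\frac{\mu_3}{24}=\frac{16}3t^2\varepsilon_k.$$
These three relations also hold for $k\le0$, where every term is $O(n^{-4})$. Using (7), we conclude that
$$\Lambda(\mathcal L\hat Q)_k=\hat Q_k-\varepsilon_kG(t_k)+O(n^{-3}),\tag{23}$$
where
$$\begin{aligned}G&=(8p^2+10p+5)Q''+\tfrac{16}3(2p+3)tQ'''+\tfrac{16}3t^2Q''''\\&=\tfrac13(4p+1)(2p-1)Q''-\tfrac{16}3pQ'+\tfrac{16}3p^2Q.\end{aligned}$$
The second form follows from (7) and its first two derivatives.

**Step 3: comparison of $f$ and $\hat Q$.** Put $h=f-\hat Q$. Then $\Lambda\mathcal Lh=h+O(n^{-2})$, and $h=O(n^{-4})$ at the least index. Summing the definition of $\mathcal L$ gives
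$$\frac{h_k-h_{k+2}}{d_{k+2}}=\sum_{i\in I',\,i\le k}\frac{S_{i+2}-S_i}{S_{k+2}}(\mathcal Lh)_i.$$
The right side is a convex combination, so
$$|h_{k+2}-h_k|\le(t_{k+2}-t_k)\Big(\max_{i\le k}|h_i|+O(n^{-2})\Big).$$
The grid steps have bounded sum. The discrete Gronwall inequality therefore gives $\max_k|h_k|=O(n^{-2})$.

Take the inner product of (23) with $f$, use the symmetry of $\mathcal L$, and then replace $f$ by $\hat Q$. This gives
$$\Big(1-\frac\Lambda{c_n^2}\Big)\langle\hat Q,\hat Q\rangle=\big\langle(\varepsilon_kG(t_k))_k,\hat Q\big\rangle+O(n^{-3}).\tag{24}$$

We have $t_k=\zeta(k/n)^4+O(1/n)$ and $\Lambda\varepsilon_k/e_n=\rho^{-2}(k/n)^2+O(1/n)$. For $k\ge1$ we also have $S_k/S_n=(k/n)^\rho(1+O(1/k))$. Summation by parts then shows that, for smooth $\phi$,
$$\sum_{k\in I'}\frac{S_{k+2}-S_k}{S_n}\,\phi(k/n)=\int_0^1\phi(y)\,d(y^\rho)+O(1/n).$$
Put $a=p-1/2$. Substituting $t=\zeta y^4$, we obtain from (24)
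$$\frac{c_n^2-\Lambda}{e_n}=\frac{\int_0^\zeta t^aGQ\,dt}{16p^2\sqrt\zeta\int_0^\zeta t^{p-1}Q^2\,dt}+O(1/n).\tag{25}$$

**Step 4: the integrals.** Equation (7) gives
$$\begin{aligned}\big[t^{p+1}Q'^2+pt^pQ^2+(p-1)t^pQQ'\big]'&=pt^{p-1}Q^2,\\ \big[2t^{a+1}Q'^2+2at^aQ(Q+Q')\big]'&=t^a\big(\tfrac apQQ''-2QQ'\big),\\ \big[t^{a+2}Q'^2+pt^{a+1}Q^2+(a-1)t^{a+1}QQ'\big]'&=t^a\big(2pQ^2+\tfrac{a-1}2QQ'\big).\end{aligned}$$
All three brackets vanish at $0$, since $p>0$ and $Q+Q'=O(t)$. Put
$$b=\zeta^{a+1}Q'(\zeta)^2,\qquad K=-\int_0^\zeta t^aQQ'\,dt.$$
Integrating over $[0,\zeta]$, we get
$$p\int t^{p-1}Q^2=\sqrt\zeta\,b,\qquad a\int t^aQQ''=2p(b-K),\qquad2p\int t^aQ^2=\zeta b+\frac{a-1}2K.$$
Therefore $\int t^aGQ=4p\big(\frac23\zeta b+\frac{4p+1}3b-aK\big)$, and the quotient in (25) equals
$$\frac16+\frac{4p+1}{12\zeta}-\frac{aK}{4\zeta b}.$$

With $z=2\sqrt{pt}$ and a constant $C_0$, we have $Q(t)=C_0z^{-\nu}J_\nu(z)$ and $Q'(t)=-2pC_0z^{-\nu-1}J_{\nu+1}(z)$. Hence
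$$\frac K{4\zeta b}=\frac{\int_0^jzJ_\nu(z)J_{\nu+1}(z)\,dz}{j^3J_{\nu+1}(j)^2}.$$
Since $\zeta=j^2/\rho$ and $a=(2\lambda-1)/4$, the quotient in (25) is $\vartheta$. This proves the expansion of $c_n^2$. The expansion of $c_n$ follows from (22) with $k=n$ by taking square roots. ∎

## 6. Comparison with the earlier bounds

**Proposition 6.** For $n\ge3$, both bounds in (5) are strictly sharper than those in (3) and (4) for all $\lambda>-1/2$, and than those in (2) for all $\lambda\ge2$.

*Proof.* The bounds (4) imply (3), and the lower bound in (3) implies that in (2). It remains to treat (4) and the upper bound in (2). As before, $m=\lambda+1/2$.

*The lower bound in (4).* By (20),
$$4m(m+2)\max\Big\{\frac{e_{n+2}}{4j^2},1\Big\}\ge2m(m+4)\frac{e_{n+2}}{4j^2}+2m^2\ge(n+2)(n+2m+1)+2m^2.$$
The right side exceeds $\frac{n+1}n(n+m)^2$. Multiplying by $e_n/(4m(m+2))$ gives the claim.

*The upper bound in (4).* Since $\zeta>\sqrt{1+p}$ and $\sqrt{1+p}\le1+p/2$,
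$$2(2\lambda+1)\sqrt{2\lambda+5}\;U_n<e_n(e_{n+2}+16p+8p^2).$$
Apply the arithmetic–geometric mean inequality to $\frac{n+2}ne_n$ and $\frac n{n+2}(e_{n+2}+16p+8p^2)$. The square root of the right side is then at most
$$n^2+n-1+4p(n+1)+\frac{8pn}{n+2}+4p^2.$$
Subtracting this from $(n+\frac54\lambda+\frac98)^2=(n+\frac12+\frac52p)^2$ leaves
$$\frac54+\Big(n-\frac32-\frac{8n}{n+2}\Big)p+\frac94p^2\ \ge\ \frac54-\frac{33}{10}p+\frac94p^2>0.$$

*The upper bound in (2).* For $\lambda\ge2$, (20) gives $4j^2>(\lambda+2)(\lambda+3)$. Hence
$$(\lambda+2)(\lambda+3)\,U_n<e_n\big(e_{n+2}+(\lambda+2)(\lambda+3)\big)<e_n(n+2\lambda+2)^2<n(n+2\lambda+2)^3.\qquad∎$$
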